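\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting Subgraphs with Degree Constraints:\\ from Winding to Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Lu and Zhang used windability to approximately count $b$-matchings for $b\le 7$ and $b$-edge-covers for $b\le 2$. Later work reached every $b$, and also log-concave constraints that allow the empty subgraph, under bounds on the weights. We remove these hypotheses. We give a fully polynomial-time randomized approximation scheme (FPRAS) for every Holant problem with symmetric log-concave constraints, on all graphs and with arbitrary edge weights. This includes counting the subgraphs whose degrees lie in prescribed intervals, with or without a prescribed number of edges. The algorithm is a reduction to counting perfect matchings, for which OpenAI recently gave an FPRAS.

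The FPRAS extends beyond log-concavity. It is enough that each constraint has interval support, satisfies $f(k)f(k+3)\le f(k+1)f(k+2)$, and is log-concave up to an arbitrary fixed factor. The inequality is sharp: if it is relaxed by any constant factor, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. Our main new tool is a folding argument that proves switching inequalities for constraints that are not windable.
\end{abstract}

\section{Introduction}

Many counting problems ask for the total weight of the edge sets of a graph that meet a constraint on the degree at each vertex. Matchings, edge covers and subgraphs with a given degree sequence are all of this kind. They are the Holant problems with symmetric constraint functions. The usual way to approximate them is to run a Markov chain on the edge sets and to prove that it mixes rapidly. For matchings, Jerrum and Sinclair~\cite{JS89} did so with canonical paths that follow the paths and cycles in the symmetric difference of two matchings.

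McQuillan~\cite{McQ13} isolated a local property of the constraints, windability, under which such paths can be constructed. Huang, Lu and Zhang~\cite{HLZ16} characterized the symmetric windable functions by linear equations. They deduced an FPRAS for $b$-matchings with $b\le 7$ and for $b$-edge-covers with $b\le 2$, showed that windability fails for larger $b$, and asked whether approximability fails with it. Their weighted results assume that the edge weights are bounded by constants, from above for $b$-matchings and from below for $b$-edge-covers.

The question was answered through spectral independence. Chen and Gu~\cite{CG24} treated all log-concave constraints $f$ with $f(0)>0$ on graphs of bounded degree, and He, Li, Qiu and Zhang~\cite{HLQZ25} made that algorithm deterministic. Chen, Chen and Zhang~\cite{CCZ26} then removed the degree bound. Their result covers unweighted $b$-matchings and $b$-edge-covers for every $b$ on all simple graphs. For general log-concave constraints it still needs $f(0)>0$, and its constants depend on the weights and on the largest allowed degree.

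These hypotheses exclude lower and upper degree bounds imposed together. Subgraphs of the complete graph with degrees in given intervals were handled for near-regular intervals by Amanatidis and Kleer~\cite{AK23}, and for near-$P$-stable intervals by Erd\H{o}s, Mezei and Mikl\'os~\cite{EMM22}. The general problem contains the counting of perfect matchings, which had an FPRAS only in special cases such as bipartite graphs~\cite{JSV04}. OpenAI~\cite{OAI26} has now given one for all graphs, together with schemes for subgraphs with exactly prescribed degrees and for matchings of a given size. A simplified proof is due to Liu and Meng~\cite{LM26}. Also, Chen and Liu~\cite{CL26} count contingency tables with log-concave entry weights, which covers log-concave constraints on bipartite graphs. For general graphs, one cannot simply replace each constraint by a perfect matching gadget. Such gadgets compute only windable functions~\cite{McQ13}, and the constraint ``at most $8$'' is not windable~\cite{HLZ16}.

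In this paper, we give an FPRAS for \emph{all} Holant problems with symmetric log-concave constraints. The graph is arbitrary, the constraints are part of the input, and all weights are given in binary. More generally, for every fixed $\kappa$, we give an FPRAS when each constraint $f$ has interval support and satisfies
\[
  f(k)f(k+3)\le f(k+1)f(k+2)
  \qquad\text{and}\qquad
  f(k)f(k+2)\le \kappa\, f(k+1)^2
  \qquad\text{for all }k.
\]
This is Theorem~\ref{thm:main}. Log-concavity is the case $\kappa=1$. The first inequality cannot be weakened by any factor $c>1$ unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:hard}). For log-concave constraints we can also prescribe the number of edges (Theorem~\ref{thm:size}). This rests on the fact that the total weight of the $k$-edge subgraphs is log-concave in $k$ (Theorem~\ref{thm:switch}), which Wagner~\cite{Wag09} conjectured for degrees restricted to intervals.

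Our Markov chain moves on degree sequences rather than on edge sets. Each step resamples a constant number of degrees, and evaluates the candidates with the perfect matching algorithm. A walk of this type, with an exact counting oracle, was used for planar monomer--dimer systems by Alimohammadi, Anari, Shiragur and Vuong~\cite{AASV21}. The chain mixes rapidly because changing one degree has a bounded effect on the others. For log-concave constraints this comes from the coupling of Chen and Gu, which was inspired by~\cite{CZ23}. Its disagreements form an alternating trail, and Chen, Chen and Zhang observed that they cancel in the degrees of the inner vertices.

Without log-concavity the disagreements no longer cancel, and they may branch. We show that the branching is subcritical. The input is a switching inequality for two subgraphs, which for windable functions would follow from a decomposition into paths and cycles. We prove it by \emph{folding}: we condition two configurations on their sum and apply induction to the smaller system that results. Foldings appear in the work of van den Berg and Gandolfi~\cite{BG13}, and Gandolfi~\cite{Gan18} iterated them to prove correlation inequalities. Our version reduces a counting inequality to the existence of a single trail.

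The only recent result that our proofs use is the FPRAS for perfect matchings, as a black box. Some such input is necessary, since perfect matchings are a special case. We fall short of the most general statement in one respect. Our running time has exponent $O(\kappa)$, so we do not reach constraints such as ``even and at most $b$'', which satisfy the first inequality and correspond to $\kappa=\infty$. Whether they admit an FPRAS remains open.

\section{Preliminaries}

\paragraph{Holant Problem.}
Graphs are finite and loopless, and may have parallel edges. An instance is a tuple $\Lambda=(G,(f_v)_{v\in V},(w_e)_{e\in E})$. Here $G=(V,E)$ is a graph with $n$ vertices and maximum degree $\Delta$, each $f_v:\Z\to\mathbb{R}_{\ge0}$ is a function, and each $w_e$ is positive. (An edge of weight zero can be deleted.) For $S\subseteq E$, let $d_S\in\Z^V$ be the degree sequence of $(V,S)$, and put
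\[
  w_\Lambda(S)=\prod_{e\in S}w_e\prod_{v\in V}f_v(d_S(v)),
  \qquad
  Z(\Lambda)=\sum_{S\subseteq E}w_\Lambda(S).
\]
We write $Z^{(k)}(\Lambda)$ for the part of this sum with $\abs{S}=k$. If $Z(\Lambda)>0$, let $\mu_\Lambda$ be the distribution proportional to $w_\Lambda$, and let $D_\Lambda$ be the random vector $d_S$ for $S\sim\mu_\Lambda$.

In the input of an algorithm, $f_v$ is a list $[f_v(0),\dots,f_v(\deg v)]$ and is zero elsewhere. All numbers are rationals written in binary, and $\abs{\Lambda}$ is the length of the input. An FPRAS takes $\Lambda$ and $\eps\in(0,1)$, runs in time polynomial in $\abs{\Lambda}$ and $1/\eps$, and with probability at least $3/4$ returns the answer within a factor $1\pm\eps$. Taking medians reduces the failure probability at logarithmic cost.

\paragraph{Admissible Functions.}
A function $f:\Z\to\mathbb{R}_{\ge 0}$ has \emph{interval support} if $\set{k: f(k)>0}$ consists of consecutive integers.

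\begin{definition}
Let $\kappa\ge1$ be an integer. A function $f$ is \textbf{$\kappa$-admissible} if it has interval support and, for all $k$,
\begin{align}
  f(k)f(k+3)&\le f(k+1)f(k+2), \label{eq:A}\\
  f(k)f(k+2)&\le \kappa\, f(k+1)^2. \label{eq:B}
\end{align}
It is \textbf{log-concave} if it has interval support and satisfies \eqref{eq:B} with $\kappa=1$. An instance has either property if all of its functions do.
\end{definition}

Consider the ratios $r_k=f(k+1)/f(k)$ on the support. Log-concavity says that $r_{k+1}\le r_k$, and \eqref{eq:A} says that $r_{k+2}\le r_k$. So log-concave and $1$-admissible mean the same thing. Admissibility is preserved by shifting the argument and by restricting to an interval. For an example that need not be log-concave, multiply the odd entries of a log-concave function by $\beta>0$. The result is $\kappa$-admissible for $\kappa\ge\max(\beta^2,\beta^{-2})$.

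The following observation lets us avoid zeros in the analysis.

\begin{observation}\label{obs:positive}
A $\kappa$-admissible function $f$ with support $[a,b]$ is a pointwise limit of strictly positive $\kappa$-admissible functions. If $f$ is log-concave, they can be chosen log-concave.
\end{observation}

\begin{proof}
Let $k^*$ be the point of $[a,b]$ nearest to $k$, and put $f_\eta(k)=f(k^*)\,\eta^{(k-k^*)^2}$. The second difference of $(k-k^*)^2$ on three consecutive integers is $0$ if they all lie in $[a,b]$, and is at least $1$ otherwise. So in every instance of \eqref{eq:A} or \eqref{eq:B} with an argument outside $[a,b]$, the left side carries a higher power of $\eta$ than the right side. The remaining factors take finitely many positive values. Hence all these inequalities hold for small $\eta>0$, even with $\kappa=1$.
\end{proof}

\paragraph{Couplings.}
For random vectors $X,Y$ in $\Z^V$, let $W(X,Y)$ be the minimum of $\E{\|X-Y\|_1}$ over all couplings. It is a metric on distributions, it is convex under mixtures, and it is continuous on the distributions over a fixed finite set. We write $\one_v$ for the unit vector at $v$.

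\paragraph{Perfect Matchings.}
We use the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26}}; see also~\cite{LM26}]\label{thm:pm}
There is an FPRAS for the number of perfect matchings of a simple graph. It always returns zero if the graph has no perfect matching.
\end{theorem}

Standard gadgets, recalled in the appendix, turn it into the form that we need.

\begin{corollary}\label{cor:oracle}
Given $G$, positive rational edge weights and $d\in\Z^V$, there is an FPRAS for
$N(d)=\sum_{S:\,d_S=d}\prod_{e\in S}w_e$. It always returns zero if $N(d)=0$.
\end{corollary}

\section{Folding for Symmetric Functions}\label{sec:folding}

This section proves the two switching inequalities that take the place of windability.

\begin{theorem}\label{thm:switch}
Let $\Lambda$ be an instance.
\begin{enumerate}
\item Let $v\in V$, and suppose that every $f_u$ with $u\ne v$ has interval support and satisfies \eqref{eq:A}. Put
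\[
  \Phi_k=\sum_{S:\,d_S(v)=k}\ \prod_{e\in S}w_e\prod_{u\ne v}f_u(d_S(u)).
\]
Then $\Phi_k\Phi_{k+3}\le\Phi_{k+1}\Phi_{k+2}$ for all $k$.
\item If $\Lambda$ is log-concave, then $k\mapsto Z^{(k)}(\Lambda)$ is log-concave.
\end{enumerate}
\end{theorem}

We first prove an unweighted version, and then reduce the theorem to it.

\subsection{Window systems}

A \emph{full window} is a set $\set{-r,-r+2,\dots,r}$ with $r\ge0$ an integer. A \emph{half window} is a set $\set{-r,-r+4,\dots,r}$ with $r\ge0$ even. In both cases $r$ is the \emph{radius}, and the set is symmetric about zero.

A \emph{window system} is a graph $(V,T)$ with a window $R_u$ at each vertex $u$. For a signing $s\in\set{\pm1}^T$, let $s(u)$ be the sum of $s_e$ over the edges at $u$, and let $s(T)$ be the sum over all edges. The signing is \emph{valid} if $s(u)\in R_u$ for every $u$.

\begin{lemma}\label{lem:trail}
Let $s$ be a valid signing of a window system.
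\begin{enumerate}
\item If $R_v$ is full and $s(v)=3$, then some valid signing $s'$ has $s'(v)=1$.
\item If all windows are full and $s(T)>0$, then some valid signing $s'$ has $s'(T)=s(T)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each half edge the sign of its edge. At each vertex $u$, form as many disjoint pairs of half edges with opposite signs as possible. This leaves $\abs{s(u)}$ half edges of equal sign. If $R_u$ is a half window, their number is even, and we pair them among themselves. If $R_u$ is full, we leave them unpaired. The pairs link the edges into edge-disjoint trails. Each trail is closed or has an unpaired half edge at both ends.

Reversing all signs on one trail gives a valid signing. Indeed, a pair with opposite signs contributes zero to $s(u)$ before and after. The other half edges keep $s(u)$ within $[-\abs{s(u)},\abs{s(u)}]$, and they change it by a multiple of $2$, or of $4$ if $R_u$ is a half window.

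In the first case, $v$ has three unpaired half edges, all positive. As three is odd, some trail has exactly one end at $v$, and we reverse it. In the second case, the signs alternate along every trail, so each trail has sum $-1$, $0$ or $1$. Some trail has sum $1$, and we reverse it.
\end{proof}

Folding upgrades these existence statements to counting statements.

\begin{lemma}\label{lem:fold}
Consider a window system.
\begin{enumerate}
\item If $R_v$ is full, then there are at most as many valid signings with $s(v)=3$ as with $s(v)=1$.
\item If all windows are full and $a>0$, then there are at most as many valid signings with $s(T)=a$ as with $s(T)=a-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case put $L(s)=s(v)$ and $(a,b)=(3,1)$. In the second put $L(s)=s(T)$ and $b=a-2$. We use the same notation for signings of subsets of $T$. Let $N_t$ be the number of valid signings with $L(s)=t$. We show $N_a\le N_b$ by induction on $\abs{T}$.

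Take an ordered pair $(s,s')$ of signings, and let $T'$ be the set of edges on which they agree. Then $s=(z,\tau)$ and $s'=(z,-\tau)$ for unique $z\in\set{\pm1}^{T'}$ and $\tau\in\set{\pm1}^{T\setminus T'}$. By linearity, $L(s)=L(s')=t$ if and only if $L(\tau)=0$ and $L(z)=t$. Both $s$ and $s'$ are valid if and only if, for every $u$, the sum $z(u)$ lies in
\[
  R_u^\tau=\set{y:\ y+\tau(u)\in R_u\text{ and }y-\tau(u)\in R_u}.
\]
Let $r$ be the radius of $R_u$. The set $R_u^\tau$ is empty if $\abs{\tau(u)}>r$, or if $R_u$ is a half window and $\tau(u)$ is odd. Otherwise it is a window of the same type as $R_u$, with radius $r-\abs{\tau(u)}$. So either no $z$ is allowed, or $(V,T')$ with the sets $R_u^\tau$ is a window system that again satisfies the hypothesis.

Let $N_t(T',\tau)$ be the number of allowed $z$ with $L(z)=t$. The choice $T'=T$ gives back the original system. Therefore, for every $t$,
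\[
  N_t^2-N_t=\sum_{T'\subsetneq T}\ \sum_{\tau:\,L(\tau)=0}N_t(T',\tau).
\]
The range of summation does not depend on $t$, so the induction hypothesis gives $N_a^2-N_a\le N_b^2-N_b$. (For $T=\emptyset$ both sides are zero.) If $N_a=0$ we are done. Otherwise $N_b\ge1$ by Lemma~\ref{lem:trail}. Since $x^2-x$ is strictly increasing for $x\ge1$, we get $N_a\le N_b$.
\end{proof}

\subsection{From functions to windows}

\begin{lemma}\label{lem:mixture}
Let $f$ have interval support and satisfy \eqref{eq:A}. Let $\sigma$ and $m\ge0$ be integers of the same parity. Define
\[
  h(t)=f\Big(\frac{\sigma+t}{2}\Big)\,f\Big(\frac{\sigma-t}{2}\Big)
  \qquad\text{for }t\in\set{-m,-m+2,\dots,m},
\]
and $h(t)=0$ elsewhere. Then $h$ is a nonnegative combination of indicator functions of windows. If $f$ is log-concave, full windows suffice.
\end{lemma}

\begin{proof}
Suppose that $i<j$ and $f(i)f(j)>0$, so that the ratios $r_i,\dots,r_{j-1}$ are positive. If $j-i\ge3$ is odd, then $r_{j-1}\le r_i$, which gives $f(i)f(j)\le f(i+1)f(j-1)$. If $j-i\ge4$ is even, then $r_{j-2}r_{j-1}\le r_ir_{i+1}$, which gives $f(i)f(j)\le f(i+2)f(j-2)$. If $f$ is log-concave, the first of these conclusions holds whenever $j-i\ge2$.

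The function $h$ is even. If $m$ is odd or $f$ is log-concave, we have shown that $h(r+2)\le h(r)$ for $r\ge0$. We then give the full window of radius $r$ the coefficient $h(r)-h(r+2)$. Otherwise $m$ is even and $h(r+4)\le h(r)$ for even $r\ge0$. We then give the half window of radius $r$ the coefficient $h(r)-h(r+4)$. In both cases the sum telescopes to $h$.
\end{proof}

Windability asks for $h$, viewed as a function of $m$ signs, to be a combination of products of constraints on disjoint pairs of signs. A window is a single constraint on all $m$ signs, and this is why the limits on $b$ in~\cite{HLZ16} do not arise here.

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
A pair $(X,Y)$ of edge sets is described by $I=X\cap Y$, the symmetric difference $T=X\triangle Y$, and the signing $s$ of $T$ that is $+1$ on $X\setminus Y$ and $-1$ on $Y\setminus X$. With $\sigma_u=2d_I(u)+d_T(u)$, we have
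\[
  d_X(u)=\frac{\sigma_u+s(u)}{2},\qquad d_Y(u)=\frac{\sigma_u-s(u)}{2}.
\]
Fix $I$ and $T$. The product of the edge weights of $X$ and $Y$ does not depend on $s$. The vertex $u$ contributes $h_u(s(u))$, where $h_u$ is the function of Lemma~\ref{lem:mixture} for $f_u$, $\sigma_u$ and $m=d_T(u)$.

For the first statement, both $\Phi_{k+3}\Phi_k$ and $\Phi_{k+2}\Phi_{k+1}$ are sums over the pairs $(I,T)$ with $\sigma_v=2k+3$. So it suffices to show, for each such pair, that
\[
  \sum_{s:\,s(v)=3}\ \prod_{u\ne v}h_u(s(u))\ \le\ \sum_{s:\,s(v)=1}\ \prod_{u\ne v}h_u(s(u)).
\]
Expand each $h_u$ into windows, and give $v$ the full window of radius $d_T(v)$, which imposes no condition. The inequality then holds term by term by Lemma~\ref{lem:fold}(1).

For the second statement, let $j\ge i+2$. Both $Z^{(j)}Z^{(i)}$ and $Z^{(j-1)}Z^{(i+1)}$ are sums over the pairs $(I,T)$ with $2\abs{I}+\abs{T}=i+j$. The first counts signings with $s(T)=j-i$, and the second counts those with $s(T)=j-i-2$. Expanding into full windows and using Lemma~\ref{lem:fold}(2) gives $Z^{(i)}Z^{(j)}\le Z^{(i+1)}Z^{(j-1)}$. This implies both interval support and the log-concavity inequality.
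\end{proof}

\section{Coupling Degree Sequences}\label{sec:coupling}

In this section we bound the effect of one degree on the others. Put
\[
  C=\begin{cases}1&\text{if }\kappa=1,\\ 2\kappa+3&\text{if }\kappa>1.\end{cases}
\]

\begin{theorem}\label{thm:coupling}
Let $\Lambda$ be $\kappa$-admissible with $Z(\Lambda)>0$, and let $v\in V$. For values $k,l$ that $D_\Lambda(v)$ takes with positive probability, the distributions of $D_\Lambda$ given $D_\Lambda(v)=k$ and given $D_\Lambda(v)=l$ are at $W$-distance at most $(C+1)\abs{k-l}$.
\end{theorem}

The case $\kappa=1$ is essentially the degree coupling of~\cite{CG24,CCZ26}. Let $\Lambda^v$ denote $\Lambda$ with $f_v$ replaced by $k\mapsto f_v(k+1)$. The theorem will follow from the first of the two lemmas below. The second is what makes the branching subcritical.

\begin{lemma}\label{lem:shift}
If $\Lambda$ is $\kappa$-admissible and $Z(\Lambda),Z(\Lambda^v)>0$, then $W(D_\Lambda,\ D_{\Lambda^v}+\one_v)\le C$.
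\end{lemma}

\begin{lemma}\label{lem:onedim}
Let $f$ be strictly positive and $\kappa$-admissible. Let $\Phi$ have support $\set{0,\dots,d}$ with $d\ge1$ and satisfy \eqref{eq:A}. Let $K$ and $K'$ be random integers with
\[
  \Prob{K=k}\propto f(k)\Phi_k,\qquad \Prob{K'=k}\propto f(k+1)\Phi_k.
\]
If $\E{K'}\ge\E{K}$, then they can be coupled so that $\E{\abs{K-K'}}\le\frac{\kappa+1}{\kappa+2}$.
\end{lemma}

We begin with the second lemma.

\begin{proof}[Proof of Lemma~\ref{lem:onedim}]
Choose a parity class $P$ such that $p=\Prob{K\in P}$ is at least $p'=\Prob{K'\in P}$, and put $\delta=p-p'$. Let $A$ and $A'$ be $K$ and $K'$ conditioned to lie in $P$. Let $B$ and $B'$ be $K$ and $K'$ conditioned to lie outside $P$.

The ratio $f(k+1)/f(k)$ is nonincreasing on each parity class. Comparing likelihood ratios, $A$ stochastically dominates $A'$, and $B$ dominates $B'$. Next, for $k\in P$ the probabilities of $B-1=k$ and of $A'=k$ are proportional to $f(k+1)\Phi_{k+1}$ and $f(k+1)\Phi_k$. The ratio $\Phi_{k+1}/\Phi_k$ is nonincreasing on each parity class, where we read it as $\infty$ at $k=-1$. So $A'$ dominates $B-1$. In the same way, $B'$ dominates $A-1$.

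Generate all four variables from one uniform random number through their quantile functions. Then, always,
\[
  A\ \ge\ A'\ \ge\ B-1\ \ge\ B'-1\ \ge\ A-2 .
\]
These five numbers have the same parity, so exactly one of the four inequalities is strict. We call these four possibilities Cases 1 to 4. Independently, let $(K,K')$ be $(A,A')$, $(A,B')$ or $(B,B')$ with probabilities $p'$, $\delta$ and $1-p$. This is a coupling of $K$ and $K'$. The table shows the value of $K-K'$.
\[
\begin{array}{c|c|ccc}
 \text{Case} & (A',B,B') & A-A' & A-B' & B-B'\\ \hline
 1 & (A-2,\ A-1,\ A-1) & 2 & 1 & 0\\
 2 & (A,\ A-1,\ A-1) & 0 & 1 & 0\\
 3 & (A,\ A+1,\ A-1) & 0 & 1 & 2\\
 4 & (A,\ A+1,\ A+1) & 0 & -1 & 0
\end{array}
\]
Let $q$ be the probability of Case 4, and put $x=\E{\abs{K-K'}}$. The table gives $\E{(K'-K)^+}=q\delta$. It also gives $\E{(K-K')^+}\le(1-q)(2-\delta)$. The hypothesis on the means says that $\E{(K-K')^+}\le q\delta$. Hence
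\[
  x\le 2q\delta
  \qquad\text{and}\qquad
  x\le q\delta+(1-q)(2-\delta)=2-\delta-2q(1-\delta).
\]
Averaging these bounds with weights $1-\delta$ and $\delta$ yields
\begin{equation}\label{eq:x}
  x\le\delta(2-\delta)=1-(1-\delta)^2.
\end{equation}

It remains to bound $1-\delta$ from below. For $j\in P$ put $y_j=\Prob{K=j,\ K'=j+1}$. By the table, $\sum_{j\in P}y_j=q\delta$. By \eqref{eq:B},
\[
  \Prob{K'=j}\Prob{K=j+1}\ \ge\ \frac1\kappa\,\Prob{K=j}\Prob{K'=j+1}\ \ge\ \frac{y_j^2}{\kappa}.
\]
So $\Prob{K'=j}+\Prob{K=j+1}\ge 2y_j/\sqrt\kappa$. Summing over $j\in P$ gives
\[
  1-\delta=p'+(1-p)\ \ge\ \frac{2q\delta}{\sqrt\kappa}\ \ge\ \frac{x}{\sqrt\kappa}.
\]
With \eqref{eq:x} we obtain $x+x^2/\kappa\le1$. The left side is increasing in $x$. It is at least $1$ at $x=\frac{\kappa+1}{\kappa+2}$, because $(\kappa+1)^2\ge\kappa(\kappa+2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
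We use induction on the number of edges plus the number of functions that are not log-concave. We may assume that all functions are strictly positive. To see this, restrict each $f_u$ to $[0,\deg u+1]$, which changes neither distribution, and then use Observation~\ref{obs:positive} and the continuity of $W$. This does not increase the induction parameter. It ensures that all instances below have positive partition function.

Write $D=D_\Lambda$ and $D'=D_{\Lambda^v}$. If $v$ is isolated, they have the same distribution and the distance is $1$. Otherwise put $K=D(v)$ and $K'=D'(v)$. Their distributions are proportional to $f_v(k)\Phi_k$ and $f_v(k+1)\Phi_k$, with $\Phi$ as in Theorem~\ref{thm:switch}. There are two cases.

\medskip\noindent\textbf{Case $\E{K}\ge\E{K'}$.}
This is the step of Chen and Gu~\cite{CG24}. Some edge $e=vu$ is at least as likely to lie in $S\sim\mu_\Lambda$ as in $S'\sim\mu_{\Lambda^v}$. Couple its two indicators so that $e\in S'$ implies $e\in S$. Let $\Lambda_0$ be $\Lambda$ with $e$ deleted, and put $\Lambda_1=(\Lambda_0^v)^u$. Conditioned on each of the three possible outcomes, the vectors $D$ and $D'+\one_v$ have the following distributions.
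\[
\begin{array}{l|ll}
 & D & D'+\one_v\\ \hline
 e\notin S,\ e\notin S' & D_{\Lambda_0} & D_{\Lambda_0^v}+\one_v\\
 e\in S,\ e\in S' & D_{\Lambda_1}+\one_u+\one_v & D_{\Lambda_1^v}+\one_u+2\cdot\one_v\\
 e\in S,\ e\notin S' & D_{\Lambda_1}+\one_u+\one_v & D_{\Lambda_0^v}+\one_v
\end{array}
\]
Up to a common translation, these are the pairs in the statement of the lemma for $(\Lambda_0,v)$, for $(\Lambda_1,v)$ and for $(\Lambda_0^v,u)$. These instances have fewer edges. So each pair is at distance at most $C$, and convexity finishes this case.

\medskip\noindent\textbf{Case $\E{K}<\E{K'}$.}
Here $f_v$ is not log-concave, since otherwise $K$ would dominate $K'$. In particular $\kappa>1$. For $0\le k\le\deg v$, let $\Lambda_{[k]}$ be $\Lambda$ with $f_v$ replaced by the indicator function of $\set{k}$. This instance has a smaller induction parameter, and $\Lambda_{[k]}^v=\Lambda_{[k-1]}$. So the induction hypothesis couples $D_{\Lambda_{[k]}}$ and $D_{\Lambda_{[k-1]}}$ with expected distance at most $C$ on $V\setminus\set{v}$. By the triangle inequality, $D_{\Lambda_{[k]}}$ and $D_{\Lambda_{[k']}}$ can be coupled with expected distance at most $C\abs{k-k'}$ on $V\setminus\set{v}$.

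These are the distributions of $D$ given $K=k$ and of $D'$ given $K'=k'$. By Theorem~\ref{thm:switch}(1), $\Phi$ satisfies \eqref{eq:A}, so we may first couple $K$ and $K'$ by Lemma~\ref{lem:onedim}. The coordinate $v$ contributes $\abs{K-K'-1}\le1+\abs{K-K'}$. Therefore
\[
  W(D,\ D'+\one_v)\le 1+(C+1)\,\E{\abs{K-K'}}\le 1+(2\kappa+4)\,\frac{\kappa+1}{\kappa+2}=C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
The two conditional distributions are those of $D_{\Lambda_{[k]}}$ and $D_{\Lambda_{[l]}}$. By Observation~\ref{obs:positive} and continuity, we may assume that $f_u$ is strictly positive for all $u\ne v$. Then $Z(\Lambda_{[j]})>0$ for all $0\le j\le\deg v$. Lemma~\ref{lem:shift} gives $W(D_{\Lambda_{[j]}},D_{\Lambda_{[j-1]}})\le C+1$, and we sum over $j$.
\end{proof}

\section{Counting with Admissible Functions}\label{sec:main}

We can now prove the main theorem.

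\begin{theorem}\label{thm:main}
For every fixed $\kappa$, there is an FPRAS for the partition function of $\kappa$-admissible instances, with running time $\abs{\Lambda}^{O(\kappa)}\eps^{-O(1)}$. In particular, there is an FPRAS for all log-concave instances.
\end{theorem}

Put $c=C+1$. We assume $n>c$, since otherwise we can list all degree sequences and apply Corollary~\ref{cor:oracle} to each. The distribution $\nu$ of $D=D_\Lambda$ is proportional to
\[
  \omega(d)=N(d)\prod_{v\in V}f_v(d(v)).
\]
The \emph{degree chain} moves on the support of $\nu$. In each step it picks a uniformly random set of $c$ vertices and resamples their degrees from $\nu$, conditioned on all other degrees. For log-concave instances, it resamples two degrees at a time. We need two lemmas.

\begin{lemma}\label{lem:gap}
The degree chain has spectral gap at least $1/\binom{n}{c}$.
\end{lemma}

\begin{lemma}\label{lem:sample}
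In time $\abs{\Lambda}^{O(\kappa)}\eta^{-O(1)}$, we can decide whether $Z(\Lambda)>0$ and, if so, sample from $\nu$ within total variation distance $\eta$.
\end{lemma}

The first follows the standard route from couplings to spectral independence~\cite{ALO20,CZ23,CCZ26}.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Fix feasible degrees on a set $U\subseteq V$ with $m=n-\abs{U}>c$, and let $\nu'$ be the conditional distribution. It is the degree distribution of a $\kappa$-admissible instance, because we have only restricted some functions to single points.

Let $Q$ be the Markov chain that picks a uniform $v\notin U$ and draws a new sample from $\nu'$ conditioned on the current degree of $v$. By Theorem~\ref{thm:coupling}, any two states satisfy
\[
  W\big(Q(d,\cdot),Q(d',\cdot)\big)\le\frac1m\sum_{v\notin U}c\,\abs{d(v)-d'(v)}=\frac cm\,\|d-d'\|_1 .
\]
So $Q$ multiplies Lipschitz constants by at most $c/m$, and every nonconstant eigenfunction has eigenvalue at most $c/m$. As $Q$ is the average of the orthogonal projections $\varphi\mapsto\mathbf{E}_{\nu'}[\varphi\mid D(v)]$, every function $\varphi$ satisfies
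\[
  \frac1m\sum_{v\notin U}\Var_{\nu'}\big(\mathbf{E}_{\nu'}[\varphi\mid D(v)]\big)\le\frac cm\,\Var_{\nu'}(\varphi).
\]

Let $\mathcal{V}_j$ be the expected variance of $\varphi$ under $\nu$ after conditioning on the degrees of a uniformly random set of $j$ vertices. By the law of total variance, the last inequality gives $\mathcal{V}_{j+1}\ge(1-\frac{c}{n-j})\mathcal{V}_j$ for $j<n-c$. The Dirichlet form of the degree chain at $\varphi$ is $\mathcal{V}_{n-c}$, and
\[
  \mathcal{V}_{n-c}\ \ge\ \prod_{m=c+1}^{n}\Big(1-\frac cm\Big)\,\Var_\nu(\varphi)\ =\ \binom nc^{-1}\Var_\nu(\varphi). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
All supports are intervals. So an edge set of positive weight is a subgraph with degrees in given intervals. One can be found, or shown not to exist, in polynomial time~\cite{Gab83}. We start the chain at its degree sequence.

The degree chain is an average of orthogonal projections, so its eigenvalues are nonnegative. Every nonzero value of $\nu$ is at least $2^{-\abs{\Lambda}^{O(1)}}$. By Lemma~\ref{lem:gap} and the usual spectral bound~\cite[Chapter 12]{LP17}, the chain is within $\eta/2$ of $\nu$ after $t=n^c\abs{\Lambda}^{O(1)}\log(2/\eta)$ steps.

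A step has at most $(\Delta+1)^c$ candidate states. Using Corollary~\ref{cor:oracle}, estimate $\omega$ on all of them, with relative error and total failure probability each at most a small constant times $\eta/t$. Then choose a candidate in proportion to these estimates, to the same precision. This simulates the step within total variation distance $\eta/(2t)$. The errors of the $t$ steps add up to at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z(\Lambda)=0$, return zero. Otherwise we use self-reducibility~\cite{JVV86}, and fix the degrees one vertex at a time. At vertex $v$, draw samples from the current instance by Lemma~\ref{lem:sample}, and let $k_v$ be the most frequent degree of $v$. With high probability, its true probability $p_v$ is at least $1/(2\Delta+2)$. Polynomially many further samples estimate $p_v$ within a factor $1\pm\eps/(8n)$. Then restrict $f_v$ to $\set{k_v}$, which keeps the instance $\kappa$-admissible. At the end,
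\[
  Z(\Lambda)=\omega\big((k_v)_{v\in V}\big)\Big/\prod_{v\in V}p_v,
\]
and Corollary~\ref{cor:oracle} estimates the numerator within a factor $1\pm\eps/4$. Inverse polynomial values of $\eta$ and of the failure probabilities suffice throughout.
\end{proof}

\noindent\textbf{Remark:}
Fixing an edge deletes it and possibly shifts the functions at its ends. So admissible instances are also self-reducible on edges, and we obtain a polynomial-time approximate sampler for $\mu_\Lambda$. For bipartite $G$, the graphs built in the appendix are bipartite, so the algorithm of~\cite{JSV04} can replace Theorem~\ref{thm:pm}.

\section{Edge Weighted $b$-Matchings, $b$-Edge-Covers and Factors}

The indicator function of an interval is log-concave. Theorem~\ref{thm:main} therefore removes the restrictions on $b$ and on the weights in~\cite{HLZ16}, and allows lower and upper bounds together.

\begin{corollary}\label{cor:factors}
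There is an FPRAS that, given a graph with nonnegative rational edge weights and integers $a_v\le b_v$, approximates the total weight of the edge sets $S$ with $a_v\le d_S(v)\le b_v$ for all $v$. This includes weighted $b$-matchings and weighted $b$-edge-covers, with $b$ part of the input.
\end{corollary}

The second switching inequality lets us fix the number of edges as well.

\begin{theorem}\label{thm:size}
There is an FPRAS for $Z^{(k)}(\Lambda)$, given a log-concave instance $\Lambda$ and an integer $k$.
\end{theorem}

\begin{proof}
We may assume that $m=\abs{E}\ge1$ and $Z(\Lambda)>0$. Choose $M$, polynomial in $\abs{\Lambda}$, such that every nonzero $Z^{(j)}$ lies in $[2^{-M},2^M]$. Let $\Lambda_\lambda$ be $\Lambda$ with all edge weights multiplied by $\lambda$. Let $p_\lambda=\lambda^kZ^{(k)}/Z(\Lambda_\lambda)$ be the probability that $\abs{S}=k$ in this instance.

Suppose that $Z^{(k)}>0$. Put $\lambda^*=Z^{(k)}/Z^{(k+1)}$ if $Z^{(k+1)}>0$, and $\lambda^*=4^M$ otherwise. By Theorem~\ref{thm:switch}(2), the sequence $(\lambda^*)^jZ^{(j)}$ is largest at $j=k$. Consider the grid of values $\lambda=(1+1/m)^i$ with $\abs{i}\le2Mm$. It covers $[4^{-M},4^M]$, so one of these values is within a factor $1+1/m$ of $\lambda^*$. For that value, $\lambda^jZ^{(j)}\le3\lambda^kZ^{(k)}$ for all $j$, and so $p_\lambda\ge1/(3(m+1))$.

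The size $\abs{S}$ is half the sum of the degrees. So Lemma~\ref{lem:sample} lets us estimate $p_\lambda$ at every grid point with additive error $\eps/(40(m+1))$. Take the $\lambda$ with the largest estimate. If that estimate is below $1/(4(m+1))$, return zero. Otherwise it has relative error at most $\eps/9$, and we return $p_\lambda Z(\Lambda_\lambda)\lambda^{-k}$, evaluated with this estimate and Theorem~\ref{thm:main}.
\end{proof}

\section{Inapproximable Functions}

Finally we show that the constant $1$ is the exact threshold, both in \eqref{eq:A} and in the definition of log-concavity.

\begin{theorem}\label{thm:hard}
Fix any real $\theta>1$. Consider the instances in which every function has interval support and satisfies
\[
  f(k)f(k+3)\le \theta\, f(k+1)f(k+2)
  \qquad\text{and}\qquad
  f(k)f(k+2)\le \theta\, f(k+1)^2 .
\]
Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for these instances, even on bipartite graphs with unit edge weights.
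\end{theorem}

\begin{proof}
We reduce from counting the independent sets of a simple graph $H$, which has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$~\cite{DFJ02}. Let $H$ have $n$ vertices and $i(H)$ independent sets. Fix a rational $\gamma\in(0,1)$ with $\gamma^{-4}\le\theta$. For an integer $d\ge n$, put $g(k)=\gamma^{k(d-k)}$ for $0\le k\le d$. Within this range,
\[
  g(k)g(k+3)=\gamma^{-4}g(k+1)g(k+2),\qquad g(k)g(k+2)=\gamma^{-2}g(k+1)^2,
\]
so $g$ satisfies the hypothesis.

Subdivide every edge of $H$ by a vertex with function $[1,1,0]$. Attach leaves with function $[1,1]$ until every original vertex has degree $d$, and give the original vertices the function $g$. The new graph is bipartite, and each of its edges meets exactly one original vertex. The edge sets in which every original vertex has degree $0$ or $d$ contribute exactly $i(H)$.

Put $\delta=\sum_{0<k<d}\binom dk\gamma^{k(d-k)}$. If $d\gamma^{d/2}\le1/2$, then $\delta\le2\sum_{j\ge1}(d\gamma^{d/2})^j\le4d\gamma^{d/2}$. So some $d=O_\gamma(n+\log(1/\eps))$ gives $\delta\le\eps/(n3^n)$. The remaining edge sets then contribute at most $(2+\delta)^n-2^n\le\eps$. Hence the partition function lies between $i(H)$ and $(1+\eps)\,i(H)$.
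\end{proof}

\noindent\textbf{Remark:}
Theorems~\ref{thm:main} and~\ref{thm:hard} do not decide the case of functions that are supported on one parity class and are log-concave along it. A local chain on degrees cannot handle them: on a cycle with the function $[1,0,1]$ at every vertex, the only degree sequences are all zeros and all twos. Plain parity constraints cause no difficulty, since they can be built from log-concave functions. A triangle of ``exactly one'' vertices computes $[0,1,0,1]$, and copies of this function and of $[0,1,0]$ give the even and odd constraints of any arity. The open case is parity combined with general degree bounds.

\appendix

\section{From Degree Sequences to Perfect Matchings}

For completeness, we derive Corollary~\ref{cor:oracle} from Theorem~\ref{thm:pm}. We may assume that $0\le d(v)\le\deg v$ for all $v$, since otherwise $N(d)=0$.

\paragraph{Removing the degrees.}
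We use Tutte's construction~\cite{Tut54}. Replace each vertex $v$ by one outer vertex for each of its half edges and by $\deg v-d(v)$ inner vertices. Join all inner vertices of $v$ to all outer vertices of $v$ by edges of weight $1$. For each original edge $e$, join its two outer vertices by an edge of weight $w_e$. The new graph is simple. The original edges of a perfect matching form a set $S$ with $d_S=d$, and each such $S$ extends in $\prod_v(\deg v-d(v))!$ ways. So the total weight of the perfect matchings is $N(d)$ times this known factor.

\paragraph{Removing the weights.}
All perfect matchings have the same number of edges. We can therefore multiply every weight by a common denominator, which changes the total by a known factor. Now let $st$ be an edge of positive integer weight $\sum_{i=0}^r\beta_i2^i$, with $\beta_i\in\set{0,1}$. Replace it by new vertices $x_i^-,x_i^+$ for $0\le i\le r$ and by the unweighted edges
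\[
  x_i^-x_i^+\ \text{ and }\ s\,x_i^-\quad(\text{all }i),\qquad
  x_j^+x_i^-\quad(j<i),\qquad
  x_i^+\,t\quad(\beta_i=1).
\]
Consider the matchings of this gadget that cover all new vertices. The gadget is bipartite with sides of equal size, so such a matching covers both of $s,t$ or neither. Exactly one covers neither, because the edges $x_j^+x_i^-$ only go from smaller to larger indices. Those that cover both correspond to increasing sequences of indices whose last index $i$ has $\beta_i=1$. There are $\sum_i\beta_i2^i$ of them. So the gadget simulates the weight exactly.

The final graph is simple and has polynomial size, and it is bipartite if $G$ is. Applying Theorem~\ref{thm:pm} to it proves the corollary.

\end{document}
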